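\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bPsi}{\mathbf\Psi}
\newcommand{\Cd}{\dot C^\infty_{\mathrm s}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title[Unique Continuation and Calder\'on Projectors]{Unique Continuation and the Calder\'on Projector for Fibred Cusp Operators}
\author{Claude}
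\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fritzsch, Grieser and Schrohe constructed Calder\'on projectors in the $\phi$-calculus for elliptic fibred cusp operators, assuming unique continuation for the normal family and its adjoint. They left open whether this assumption is needed. We prove that at singularities on the boundary it is necessary and sufficient for a projector to exist stably under perturbations vanishing to any given finite order. At interior singularities we replace it by a weaker condition, which covers the Laplacian outside two touching bounded domains. Examples show that the equivalence fails for perturbations vanishing to infinite order, and that for a single operator no condition near the boundary decides whether a projector exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be an elliptic differential operator of order $m\ge1$ on a compact manifold with boundary. For an inward pointing vector field $\nu$, let $\gamma u$ be the boundary value of $(u,D_\nu u,\dots,D_\nu^{m-1}u)$. A projection onto $\{\gamma u:Pu=0\}$ is called a Calder\'on projector. By work of Calder\'on and Seeley \cite{Cal,See}, see also \cite[Sec.~20.1]{Hor}, it can be chosen pseudodifferential. This requires no unique continuation property of $P$.

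Fritzsch, Grieser and Schrohe \cite{FGS} proved a version of Seeley's theorem for spaces with fibred cusp singularities, using the $\phi$-calculus of Mazzeo and Melrose \cite{MM}. They assume unique continuation for the model operators at the singularities, and they raise two questions.
\begin{enumerate}
\item Does the theorem hold without this assumption \cite[Secs.~1.1 and 5.7]{FGS}?
\item Does it hold for the Laplacian outside two touching bounded domains in $\R^n$, where the assumption fails at infinity \cite[Sec.~2.3]{FGS}?
\end{enumerate}
The survey \cite{GSV} states the theorem with the same assumption, and we know of no later improvement. Related hypotheses are used in \cite{BLZ,BDZZ} as sufficient conditions for the continuity of families of Calder\'on projectors on compact manifolds.

We answer both questions. The assumption cannot be dropped. At singularities on the boundary it cannot even be weakened, if the weaker hypothesis is to depend on only finitely many Taylor coefficients of $P$ there. At interior singularities it can be weakened, and the second question has a positive answer for each fixed finite order of growth or decay.

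\subsection{Main theorems}

We use the setting of \cite{FGS}. Thus $X$ is a $\phi$-manifold with \textsc{bc}-boundary $\Gamma=\partial_{\mathrm{BC}}X\ne\emptyset$ and singular boundary $\partial_{\mathrm s}X=\{x=0\}$. Each component $H$ of $\partial_{\mathrm s}X$ fibres over a closed manifold $B$, with compact fibres $F$ and $\partial F=F\cap\Gamma$. With base coordinates $y$ and fibre coordinates $z$, an operator $P\in\mathrm{Diff}^m_\phi(X;E,E')$ has the form
\[
P=\sum_{j+|\alpha|+|\beta|\le m}a_{j\alpha\beta}(x,y,z)\,(x^2D_x)^j(xD_y)^\alpha D_z^\beta .
\]
We always assume that $P$ is $\phi$-elliptic. A power of $x$ in front of $P$ does not change its solutions and is omitted. Setting $x=0$ in the coefficients and replacing $x^2D_x$, $xD_y$ by $\tau$, $\eta$ gives the \textbf{normal family} $N(P)(\mu)$ on the fibres, where $\mu=(\tau;y,\eta)\in\R\times T^*B$.

We call $H$ a \textbf{boundary singularity} if it meets $\Gamma$, and an \textbf{interior singularity} otherwise. In the first case every component of every fibre has non-empty boundary, because the union of the remaining fibre components is open and closed in $H$.

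\subsubsection*{Calder\'on projectors}
Let $\cF$ be an admissible function space \cite[Sec.~2.2]{FGS}. It lies between $\Cd$, the smooth functions vanishing to infinite order at $x=0$, and the space $\cA=\bigcup_a\cA^a$ of functions conormal there. Examples are $x^kC^\infty$ and the space $\cA^a$ of conormal functions of size $O(x^a)$. Put
\[
\cB_{P,\cF}=\{\gamma u: u\in\cF(X;E),\ Pu=0\}.
\]
Let $\bPsi^r$ be the space of $m\times m$ matrices with entries $A_{kl}\in\Psi^{r+k-l}_\phi(\Gamma;E)$. Let $\cB^\pm_\sigma$ be the spaces of boundary data of those solutions of the symbol equation ${}^\phi\sigma_m(P)(p;D_t,\xi')v=0$, $\xi'\neq0$, which decay as $t\to\pm\infty$. Consider the following properties of $C\in\bPsi^0$.
\begin{enumerate}
\item[(i)] $C$ is a projection of $\cF(\Gamma;E)^m$ onto $\cB_{P,\cF}$.
\item[(ii)] The principal symbol of $C$ has range $\cB^+_\sigma$.
\item[(iii)] $N(C)(\mu)$ is a Calder\'on projector for $N(P)(\mu)$, for all $\mu$.
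\end{enumerate}
If (i) and (ii) hold we call $C$ a \textbf{$\phi$-Calder\'on projector} for $(P,\cF)$.

A \textbf{shadow solution} is a non-zero solution with vanishing boundary data. We call $\mu$ \textbf{regular} if neither $N(P)(\mu)$ nor its formal adjoint has one. We say that \textbf{(UC)} holds at $H$ if all $\mu$ belonging to $H$ are regular. At an interior singularity this is full ellipticity.

\begin{theoremA}[\cite{FGS}]
If \textup{(UC)} holds at every singularity, there is $C\in\bPsi^0$ satisfying \textup{(i)--(iii)} for all admissible $\cF$.
\end{theoremA}

\subsubsection*{The sharp form}
We call $P$ \textbf{$\cF$-tame} at an interior singularity $H$ if the following holds for arbitrarily small $\varepsilon$. On the collar $\{x\le\varepsilon\}$ of $H$, the boundary data of the solutions of class $\cF$ form the range of a classical pseudodifferential projection on the closed manifold $\{x=\varepsilon\}$, with orders as in $\bPsi^0$ and with property (ii). Full ellipticity implies tameness, by Theorem A for the collar. Proposition \ref{prop:conic} shows that the converse is false.

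\begin{theorem}\label{thm:main}
Let $P$ be $\cF$-tame at the interior singularities, if there are any. Fix an integer $\ell\ge1$, and let $\mathcal V_\ell$ consist of the $V\in x^\ell C^\infty(X;\Hom(E,E'))$ which vanish near the interior singularities. The following are equivalent.
\begin{enumerate}
\item[(a)] \textup{(UC)} holds at the boundary singularities.
\item[(b)] For every $V\in\mathcal V_\ell$, the pair $(P+V,\cF)$ has a $\phi$-Calder\'on projector satisfying \textup{(iii)}.
\item[(c)] For every $V\in\mathcal V_\ell$, there are infinitely many $s\in\C$ such that $(P+sV,\cF)$ has a $\phi$-Calder\'on projector.
\end{enumerate}
\end{theorem}

All operators in (b) and (c) have the same normal family, so the necessity of (a) is not a statement about perturbing the normal family. It follows from a more precise result, which needs no hypothesis at interior singularities.

\begin{theorem}\label{thm:nec}
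Suppose that some $\mu$ belonging to a fibre $F$ of a boundary singularity is not regular. Then there are $k\in\mathbb N_0$ and $W\in C^\infty(X;\Hom(E,E'))$, supported in any prescribed neighborhood of $F$, with the following property. For each integer $\ell\ge1$ there are at most $k$ numbers $s\in\C$ such that $(P+sx^\ell W,\cF)$ has a $\phi$-Calder\'on projector for some admissible $\cF$.
\end{theorem}

The implication (a)$\Rightarrow$(b) answers the second question.

\begin{corollary}\label{cor:touch}
Let $X$ be the resolved and compactified exterior of two bounded smooth domains in $\R^n$, $n\ge2$, whose closures meet in one point and are simply tangent there \cite[Sec.~2.3]{FGS}. Let $P$ be a homogeneous elliptic system with constant coefficients. For $\cF=\cA^a$, $a\in\R$, and for $\cF=x^kC^\infty$, $k\in\mathbb Z$, the pair $(P,\cF)$ has a $\phi$-Calder\'on projector satisfying \textup{(iii)}. The pair $(\Delta,\Cd)$ has no $\phi$-Calder\'on projector.
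\end{corollary}

\subsubsection*{Extensions and limits}
One might hope for a criterion for the single operator $P$, or for the case $\ell=\infty$ of Theorem \ref{thm:main}. The next theorem rules out the first, for any criterion involving only the germ of $P$ at $\partial X$, and also the second.

\begin{theorem}\label{thm:ex}
On suitable $X$ without interior singularities there are $\phi$-elliptic operators which violate \textup{(UC)} and behave as follows.
\begin{enumerate}
\item[(a)] $P_0$ and $P_1$ agree outside a compact subset of the interior of $X$. The conclusion of Theorem A holds for $P_0$, but $(P_1,\cF)$ has no $\phi$-Calder\'on projector for any admissible $\cF$.
\item[(b)] $P$ is scalar, and for every $V\in\Cd(X)$ the conclusion of Theorem A holds for $P+sV$ when $|s|$ is small.
\end{enumerate}
\end{theorem}

We do not decide whether tameness itself follows from statement (b) of Theorem \ref{thm:main}.

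\subsection{Outline of the paper}
Section \ref{sec:setting} fixes conventions and states what we use from \cite{FGS,MM}. Section \ref{sec:outline} explains the idea behind Theorem \ref{thm:nec}, which is proved in Sections \ref{sec:pencil} and \ref{sec:nec}. Theorem \ref{thm:main} and Corollary \ref{cor:touch} are proved in Section \ref{sec:int}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}. Two standard lemmas are in the appendices.

\section{Setting}\label{sec:setting}

\subsection{Conventions}
We fix a $\phi$-metric and hermitian metrics, assume $x\le1$, and mostly omit bundles. Admissible spaces are local. We take this to include that membership is decided near each singularity separately, as it is in all the examples of \cite{FGS}.

Changing $\nu$ or the connection multiplies $\gamma$ by an invertible triangular matrix of $\phi$-differential operators, and conjugates $C$ by it. Near a given fibre we may therefore use a trivialization $[0,\varepsilon)_x\times\{|y|<\varepsilon\}\times F$ in which $\gamma$ acts on $F$ alone and does not depend on $x,y$.

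Green's formula reads
\begin{equation}\label{eq:green}
\ip{u,P^\star v}-\ip{Pu,v}=\ip{J\gamma u,\gamma v}_\Gamma ,
\end{equation}
for $v$ vanishing near $x=0$. Here $J_{kl}$ is a $\phi$-differential operator of order $m+1-k-l$, and is zero if this is negative. The antidiagonal of $J$ is invertible by ellipticity, so $J^{-1}$ is differential too. Terms of order zero in $P$ do not affect $J$. If $\hat P$ extends $P$ across $\Gamma$ and $u^0$ is the extension of $u$ by zero, \eqref{eq:green} says that
\begin{equation}\label{eq:jump}
\hat P(u^0)=(Pu)^0+\gamma^\star J\gamma u .
\end{equation}
The same formulas hold on the fibres for $N(P)$ and $N(J)$.

\subsection{Quoted results}
We use the following facts about $\Psi^*_\phi$, see \cite{MM} and \cite[App.~B]{FGS}. It is a $\star$-algebra which preserves $C^\infty$, $\Cd$ and $\cF$. The principal symbol and the normal family are $\star$-homomorphisms. The family $N(A)$ is pseudodifferential with parameter $(\tau,\eta)$, and vanishes exactly when $A\in x\Psi^*_\phi$. An element which is invertible between $\phi$-Sobolev spaces has its inverse in the calculus. Elements of $x^\infty\Psi_\phi^{-\infty}$ are called \textbf{residual}.

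From \cite[Secs.~6.1--6.3]{FGS} we also use the following. Let $\hat X$ extend $X$ across $\Gamma$, and let $Q\in\Psi^{-m}_\phi(\hat X)$ invert $\hat P$ near $X$ modulo $\Psi_\phi^{-\infty}$. Then
\begin{equation}\label{eq:CQ}
C_Q=\gamma Q\gamma^\star J\in\bPsi^0,\qquad N(C_Q)=\gamma N(Q)\gamma^\star N(J),
\end{equation}
with boundary values taken from inside $X$. The principal symbol of $C_Q$ is the projection onto $\cB^+_\sigma$ along $\cB^-_\sigma$. The projector of Theorem A has this same symbol.

If $\hat P\in\Psi^m_\phi(\hat X)$ is an invertible extension and $Q=\hat P^{-1}$, then $Q\gamma^\star J$ maps data in $\cF$ to solutions in $\cF(X)$, and $C_Q$ satisfies (i)--(iii) for all $\cF$. For this $P$ has to be differential only near $\Gamma$, see the end of \cite[Sec.~1.1]{FGS}.

\subsection{Taylor series along a fibre}\label{ssec:taylor}
Let $F=\{x=0,\ y=0\}$ be a fibre of a boundary singularity $H$, and fix $\eta_0$. Choose a real $\theta\in C^\infty(X)$ which is pulled back from $B$ near $H$, equals $\eta_0\cdot y$ near $F$, and vanishes near the other singularities. For $\lambda,\beta\in\R$ put
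\[
\mu_\lambda=(\lambda;0,\eta_0),\qquad e_\lambda=x^{-\beta}e^{i(\theta-\lambda)/x},\qquad A^\lambda=e_\lambda^{-1}Ae_\lambda .
\]
We write Taylor series along $F$ or $\partial F$ as $\sum a_\omega\,\omega$, with monomials $\omega=x^jy^\alpha$ and smooth coefficients $a_\omega$ on $F$ or $\partial F$. The \textbf{weight} of $\omega$ is $|\omega|=2j+|\alpha|$.

\begin{lemma}\label{lem:taylor}
Let $A\in\Psi_\phi^*(\Gamma)$ or $A\in\mathrm{Diff}^*_\phi(X)$. Then $A^\lambda$ preserves smooth sections and acts on their Taylor series by
\[
(A^\lambda a)_\omega=N(A)(\mu_\lambda)\,a_\omega+\sum_{|\omega'|<|\omega|}A_{\omega\omega'}(\lambda)\,a_{\omega'} .
\]
For fixed $\beta$ and bounded $\lambda$, each family $A_{\omega\omega'}(\lambda)$ is equicontinuous on $C^\infty$.
\end{lemma}

\begin{proof}
Conjugation multiplies the kernel by $e_\lambda(x',y')/e_\lambda(x,y)$. In the coordinates $(x'-x)/x^2$, $(y-y')/x$ this factor is smooth up to the interior of the front face. It and its derivatives grow at most polynomially at the other faces, where the kernel vanishes to infinite order. So $A^\lambda$ is a continuous family in the calculus, hence locally equicontinuous on $C^\infty$. The oscillatory testing formula \cite[App.~B]{FGS} gives $N(A)(\mu_\lambda)$ as its action on the constant term.

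If $a$ vanishes near the fibre, then $A^\lambda a$ has zero Taylor series there, because the front face lies over the fibre diagonal. Near the fibre, the same coordinates show that $[A^\lambda,y_i]$ and $x^{-1}A^\lambda x-A^\lambda$ lie in $x\Psi^*_\phi$. As $x$ has larger weight than $y_i$, the commutator $[A^\lambda,\omega]$ is a finite sum of terms $\omega'A'$ with $|\omega'|>|\omega|$ and $A'$ in the calculus. Taylor's formula now gives the claim.
\end{proof}

\section{Outline of the Argument}\label{sec:outline}

Suppose that $\mu_{\lambda_0}$ is not regular, and put $L(\lambda)=N(P^\star)(\mu_\lambda)$. A $\phi$-Calder\'on projector supplies a boundary condition for $L(\lambda)$ whose Green and Poisson operators $G(\lambda)$, $K(\lambda)$ are meromorphic, with a singularity at $\lambda_0$. This singularity is not seen in the boundary data $\gamma K(\lambda)$. Section \ref{sec:pencil} shows that it is seen in $\gamma(GW_0)^kK$, for a suitable potential $W_0$ and some $k$.

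Now perturb $P^\star$ by $\bar sx^\ell W_0$ and solve the perturbed equation in formal series. The coefficient of $x^{\ell k}$ in the boundary data is a polynomial in $\bar s$ with leading coefficient $\pm\gamma(GW_0)^kK$. Section \ref{sec:nec} shows that this polynomial stays bounded as $\lambda\to\lambda_0$ at each $s$ for which a projector exists. By interpolation there cannot be $k+1$ such values.

\section{Elliptic Pencils on the Fibre}\label{sec:pencil}

In this section $F$ is a compact manifold, each of whose components has non-empty boundary. We use the notation $\cH$, $Z(T)$, $\cB(T)$ of Appendix \ref{app:A}.

\begin{lemma}\label{lem:supp}
Let $T$ be elliptic of order $m$ on $F$, with $f=\dim F\ge2$. Let $U$ be a non-empty open subset of the interior, $S=\overline U$, and let $\varphi_0$ be smooth and vanish to infinite order at $\partial F$. Then some $\varphi\in C_c^\infty(U)$ is not of the form $Tw+c\varphi_0$ with $c\in\C$, $w\in H^m_0$ and $\supp w\subset S$.
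\end{lemma}

\begin{proof}
Suppose the contrary. Attach an open collar to $F$ and extend $T$ elliptically. Let $H^r_S$ be the space of $H^r$-sections supported in $S$, where $r<-f/2$. By the elliptic estimate and Rellich's lemma $TH^{r+m}_S$ is closed in $H^r$, and then so is $TH_S^{r+m}+\C\varphi_0$. This space contains $C_c^\infty(U)$. Hence it contains $e\,\delta_p$ for all $p\in S$ and all vectors $e$ over $p$.

The enlarged manifold has no compact component, so $S$ has a boundary point. Take a point outside $S$ close to it, and let $p$ be a nearest point of $S$ in a chart. Then $p$ lies on the boundary of an open ball disjoint from $S$. Center the coordinates at $p$ and fix $e\neq0$. There is $w$ supported in $S$ such that $Tw-e\delta_0$ is smooth.

By the parametrix construction, $w$ is near $0$ the inverse Fourier transform of a classical symbol, up to a smooth term. Its leading part is $\sigma(\zeta)^{-1}e$, where $\sigma$ is the principal symbol of $T$ at $0$. Hence, as $\varepsilon\to0$,
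\[
\varepsilon^f(D_1^mw)(\varepsilon z)\to w_0\ \text{ in }\mathcal D'(\R^f),\qquad \hat w_0=\zeta_1^m\sigma(\zeta)^{-1}e .
\]
The limit vanishes on an open half-space. It satisfies $\sigma(D)w_0=0$ on the connected set $\R^f\setminus0$, so it is analytic there and therefore zero. Thus $\hat w_0$ is a bounded polynomial, that is, a constant. But $\hat w_0$ vanishes at $(0,1,0,\dots)$ and not at $(1,0,\dots)$.
\end{proof}

Let $L(\lambda)$ be a polynomial family of elliptic operators of order $m$ whose principal symbol does not depend on $\lambda$. For a bounded projection $\Pi$ in $\cH$ put
\[
\cT(\lambda)=(L(\lambda),\Pi\gamma):H^m\to L^2\oplus\rg\Pi .
\]
Assume that $\cT(\lambda)$ is invertible for some $\lambda$. The differences $\cT(\lambda)-\cT(\lambda')$ are compact, so $\cT$ has index zero and a meromorphic inverse. We write
\[
\cT(\lambda)^{-1}(\varphi,g)=G(\lambda)\varphi+K(\lambda)g .
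\]

\begin{proposition}\label{prop:pole}
If $\cT(\lambda_0)$ is not invertible, there are a smooth bundle map $W_0$ on $F$ and $k\in\mathbb N_0$ such that $\gamma(G(\lambda)W_0)^kK(\lambda)$ has a pole at $\lambda_0$.
\end{proposition}

Step 1 below is a version of a familiar principle of linear systems theory: an eigenvalue which is not a pole of the transfer function is unobservable or uncontrollable. Steps 2 and 3 vary an eigenfunction with the potential, as in genericity arguments going back to Uhlenbeck \cite{Uhl}.

\begin{proof}
Suppose that there is never a pole. Let $\cT_W=(L+W,\Pi\gamma)$, with Poisson operator $K_W$. Choose $R$ of finite rank with $\cT(\lambda_0)+R$ invertible. Then choose a small disc $\D$ about $\lambda_0$, and $\delta>0$, such that
\begin{itemize}
\item $\cT$ is invertible on $\overline\D\setminus\{\lambda_0\}$, and $\delta\|G\|\le\frac12$ on $\partial\D$;
\item $\cT_W+R$ is invertible on $\overline\D$ whenever $\|W\|_\infty<\delta$.
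\end{itemize}
We consider smooth $W$ with $\|W\|_\infty<\delta$, in the $C^\infty$ topology.

\emph{Step 1. If $\lambda\in\D$ and $\cT_W(\lambda)$ is not invertible, then $L(\lambda)+W$ or its adjoint has a shadow solution.}
The series $\gamma K_W=\sum_k\gamma(-GW)^kK$ converges uniformly on $\partial\D$, and its terms are holomorphic near $\overline\D$. By the maximum principle $\gamma K_W$ extends holomorphically to $\D$.

Take $0\ne u\in\ker\cT_W(\lambda)$ and assume that the adjoint has no shadow solution. By Lemma \ref{lem:A}(b), $L(\lambda')+W$ has a right inverse depending continuously on $\lambda'$ near $\lambda$. So there are $u_{\lambda'}\in\ker(L(\lambda')+W)$ tending to $u$ as $\lambda'\to\lambda$. Passing to the limit in $\gamma u_{\lambda'}=\gamma K_W(\lambda')\Pi\gamma u_{\lambda'}$ gives $\gamma u=0$.

\emph{Step 2. A differentiable family of shadow solutions.}
The function
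\[
d(\lambda,W)=\det\big(I-R(\cT_W(\lambda)+R)^{-1}\big)
\]
is holomorphic and vanishes exactly where $\cT_W(\lambda)$ is not invertible. It has no zeros on $\partial\D$, so its number of zeros in $\D$, with multiplicity, is a positive constant. Near a $W$ with the maximal number of distinct zeros, no zero can split. There the residue formula gives a zero $\lambda(W)$ depending holomorphically on $W$.

The kernel dimension of $L(\lambda(W))+W$ on $H_0^m$ is upper semicontinuous, and likewise for the adjoint. So by Step 1 an open set of potentials is covered by two relatively closed sets, and one of them has interior points. Accordingly let $T_W$ be $L(\lambda(W))+W$ or its adjoint, so that $Z(T_W)\neq0$ on an open set. In particular $\dim F\ge2$, by uniqueness for ordinary differential equations.

Pick $W_1$ in this open set with $\dim Z(T_{W_1})$ minimal, and $0\neq u_1\in Z(T_{W_1})$. Let $H'$ be a closed complement of $Z(T_{W_1})$ in $H_0^m$, and let $\pi$ be the orthogonal projection onto $T_{W_1}H_0^m$. For $W$ near $W_1$ the map $\pi T_W|_{H'}$ is invertible. So $\ker\pi T_W$ and $Z(T_W)$ have equal dimension, and they coincide. Hence
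\[
u(W)=u_1-(\pi T_W|_{H'})^{-1}\pi T_Wu_1
\]
is a non-zero element of $Z(T_W)$. It is continuous and real-differentiable in $W$, on an open set $\mathcal U$.

\emph{Step 3. Supports.}
Let $O$ run through a countable basis of open sets in $F$. The sets $\{W\in\mathcal U:u(W)|_O=0\}$ are closed in $\mathcal U$, so their boundaries are nowhere dense. By Baire's theorem some $W_2\in\mathcal U$ lies on none of these boundaries. Put $u=u(W_2)$, $T=T_{W_2}$, $U=\{u\ne0\}$ and $S=\overline U$.

If $u$ vanishes on $O$, then so does $u(W)$ for all $W$ near $W_2$. So the derivative $\dot u\in H_0^m$ at $W_2$ in any direction $\dot W$ is supported in $S$. Differentiating $T_Wu(W)=0$ gives
\[
\dot Wu=-T\dot u-\dot\lambda\,L'(\lambda(W_2))u .
\]
In the adjoint case $\dot W$, $\dot\lambda$, $L'$ are replaced by their adjoints. Every $\varphi\in C_c^\infty(U)$ occurs on the left, using the bundle map $\varphi\,\ip{\cdot,u}/|u|^2$. This contradicts Lemma \ref{lem:supp}.
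\end{proof}

\section{Necessity of Unique Continuation}\label{sec:nec}

We use the notation of Subsection \ref{ssec:taylor}, put $L(\lambda)=N(P^\star)(\mu_\lambda)$, and call $\lambda\in\R$ regular if $\mu_\lambda$ is. In the first two subsections $C$ is a $\phi$-Calder\'on projector for $(P,\cF)$, and
\[
C^\sharp=(JCJ^{-1})^\star,\qquad\text{so that}\quad \ip{JCg,h}=\ip{Jg,C^\sharp h}.
\]
Counting orders shows that $C^\sharp$ is a projection in $\bPsi^0$, for the bundle $E'$.

\subsection{Formal solutions}
We first show that $C^\sharp$ annihilates the data of formal solutions of the adjoint equation. The method, Baire's theorem combined with oscillating approximate solutions, is the one used by H\"ormander to prove non-solvability \cite{Hor60}.

\begin{lemma}\label{lem:formal}
There is $n\in\mathbb N$ with the following property. Let $\lambda\ne0$ be regular and $\beta\in\R$. If a formal series $v$ along $F$ satisfies $(P^\star)^\lambda v=0$, then $(C^\sharp)^\lambda\gamma v$ contains no monomial $x^jy^\alpha$ with $j<\beta-2n$.
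\end{lemma}

\begin{proof}
\emph{Step 1. A bound for solutions.}
Let $\cS_j$ be the set of $g\in\Cd(\Gamma)^m$ such that $Cg=\gamma u$ for some $u\in\cA$ with $Pu=0$ and $|u|\le jx^{-j}$. These sets are convex and balanced, and by (i) they exhaust the Fr\'echet space $\Cd(\Gamma)^m$. So the closure of one of them, $\cS_{j_0}$, is a neighborhood of zero. It contains $\{g:\|Jg\|_{C^n}\le c\}$ for some $n$ and $c>0$, where $C^n$ refers to the compact manifold $\Gamma$. This fixes $n$.

\emph{Step 2. Realizing $v$.}
On the fibre over $y$ let $T_y=N(P^\star)(\lambda-\theta(y);y,\eta_0)$. Choose $\varepsilon$ so small that, for $|y|<\varepsilon$, we have $|\theta-\lambda|\ge|\lambda|/2$ and $T_y$ has a smooth family of right inverses $R_y$ as in Lemma \ref{lem:A}(b). By Borel's lemma take a smooth $a^0$ with Taylor series $v$, supported near $F$ and in $|y|<\varepsilon$. Note that
\[
(P^\star)^\lambda\big(x^jc(y,z)\big)=x^jT_yc+O(x^{j+1}).
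\]
Define $c_j$ recursively as $-R_y$ applied to the coefficient of $x^j$ in $(P^\star)^\lambda(a^0+\sum_{i<j}x^ic_i)$. Each $c_j$ vanishes to infinite order at $y=0$, and the support in $y$ does not grow. So a Borel sum $a\sim a^0+\sum x^jc_j$, supported near $F$, has Taylor series $v$. The section $w=e_\lambda a$ satisfies $P^\star w\in\Cd(X)$.

\emph{Step 3. Green's formula.}
Let $g\in\cS_{j_0}$, with $u$ as in Step 1. Let $\chi_h=\chi(x/h)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. By \eqref{eq:green},
\[
\ip{u,\chi_hP^\star w}+\ip{u,[P^\star,\chi_h]w}=\ip{JCg,\chi_h\gamma w}.
\]
The second term has the form $\int e^{-i(\theta-\lambda)/x}r_h\,\frac{dx}x\,dy\,dz$, with $r_h$ supported in $h\le x\le2h$. Since $u$ is conormal, $(x\partial_x)^jr_h=O(x^{-q})$ uniformly in $h$, with $q$ independent of $j$. Since $|\theta-\lambda|\ge|\lambda|/2$, each integration by parts in $x$ gains a factor $x$. So this term tends to zero with $h$, and
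\[
\ip{Jg,C^\sharp\gamma w}=\ip{u,P^\star w}.
\]
The right side is bounded on $\cS_{j_0}$. By Step 1 and the invertibility of $J$,
\begin{equation}\label{eq:bound}
|\ip{g,C^\sharp\gamma w}|\le c_w\|g\|_{C^n}\qquad\text{for all } g\in\Cd(\Gamma)^m .
\end{equation}

\emph{Step 4. Testing.}
We have $C^\sharp\gamma w=e_\lambda b$ with $b=(C^\sharp)^\lambda\gamma a$ smooth. Suppose that $b=x^jb_j+O(x^{j+1})$ at $H\cap\Gamma$, with $b_j\not\equiv0$. Insert $g=e^{i(\theta-\lambda)/x}\rho(x/h)b_j$ in \eqref{eq:bound}, where $\rho\in C_c^\infty(1,2)$ is non-negative and not zero. As $h\to0$, the left side is at least a constant times $h^{j-\beta}$, and the right side is $O(h^{-2n})$. Hence $j\ge\beta-2n$.
\end{proof}

\subsection{The normal family}
We have not assumed (iii), but it holds at most parameters. Write
\[
C_\lambda=N(C)(\mu_\lambda),\qquad \Pi_\lambda=I-N(C^\sharp)(\mu_\lambda).
\]
These are projections in $\cH$, norm continuous in $\lambda\in\R$ on each Sobolev scale. The difference of two members of either family gains one derivative, so it is compact.

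\begin{proposition}\label{prop:normal}
All but finitely many $\lambda\in\R$ are regular. For regular $\lambda\ne0$,
\[
\rg\Pi_\lambda=\cB(L(\lambda)),\qquad \rg C_\lambda=\cB(L(\lambda)^\star).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Large $|\lambda|$.}
Let $Q$ and $C_Q$ be as in \eqref{eq:CQ}, and let $u\in H^m$ solve $L(\lambda)^\star u=0$. Applying $N(Q)$ to \eqref{eq:jump} gives
\[
u^0=N(Q)\gamma^\star N(J)\gamma u+R(\lambda)u^0 ,
\]
where $R(\lambda)$ is smoothing and $O(|\lambda|^{-\infty})$. So $\|u\|_{L^2}\le|\lambda|^q\|\gamma u\|_\cH$ for some $q$ and large $|\lambda|$. The same holds for $L(\lambda)$, so large $\lambda$ are regular. The non-regular $\lambda$ are the real points at which one of the Dirichlet problems for $L(\bar\lambda)^\star L(\lambda)$ and $L(\lambda)L(\bar\lambda)^\star$ is not invertible. By the analytic Fredholm theorem there are finitely many.

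Let $\|\cdot\|_\lambda$ be the Sobolev norm on $\cH$ with parameter $\lambda$. Taking boundary data above, we get
\[
\|\gamma u-N(C_Q)\gamma u\|_\lambda=O(|\lambda|^{-\infty})\|\gamma u\|_\lambda .
\]
By (ii), $(I-C)C_Q\in\bPsi^{-1}$, so its normal family is $O(|\lambda|^{-1})$ in this norm. Hence, for large $|\lambda|$,
\begin{equation}\label{eq:half}
\|(I-C_\lambda)g\|_\lambda\le\tfrac12\|g\|_\lambda\qquad\text{for } g\in\cB(L(\lambda)^\star).
\end{equation}

\emph{Step 2. Inclusions.}
Let $\lambda\neq0$ be regular. Then $L(\lambda)$ is surjective on $C^\infty$. By Lemma \ref{lem:taylor} and induction on the weight, every smooth $v_0\in\ker L(\lambda)$ is the constant term of a formal solution. Lemma \ref{lem:formal} with $\beta>2n$ gives $\Pi_\lambda\gamma v_0=\gamma v_0$. By density and duality, Lemma \ref{lem:A}(b) and (c), we obtain
\begin{equation}\label{eq:incl}
\cB(L(\lambda))\subset\rg\Pi_\lambda,\qquad \rg C_\lambda\subset\cB(L(\lambda)^\star).
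\end{equation}

\emph{Step 3. Equality.}
Fix a large $\lambda_1$. By \eqref{eq:half} and \eqref{eq:incl}, $I-C_{\lambda_1}$ restricts to a projection of norm at most $\frac12$ on $\cB(L(\lambda_1)^\star)$, so it vanishes there. Thus the second inclusion is an equality at $\lambda_1$. Taking annihilators, so is the first. Therefore
\[
M(\lambda)=(L(\lambda),\Pi_\lambda\gamma):H^m\to L^2\oplus\rg\Pi_\lambda
\]
is invertible at $\lambda_1$.

For any real $\lambda$, the map $\Pi_\lambda:\rg\Pi_{\lambda_1}\to\rg\Pi_\lambda$ is Fredholm because $\Pi_\lambda-\Pi_{\lambda_1}$ is compact. Its index is zero by continuity. Since $M(\lambda)-(I\oplus\Pi_\lambda)M(\lambda_1)$ is compact, $M(\lambda)$ has index zero. For regular $\lambda\ne0$ it is injective by \eqref{eq:incl}, hence surjective. This gives $\rg\Pi_\lambda=\cB(L(\lambda))$. Finally, for $g\in\cB(L(\lambda)^\star)$ and all $h\in\cH$,
\[
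\ip{N(J)(I-C_\lambda)g,h}=\ip{N(J)g,\Pi_\lambda h}=0 ,
\]
so $C_\lambda g=g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}
Let $\mu_{\lambda_0}$ be the given non-regular parameter. If no operator $P+xV$ has a $\phi$-Calder\'on projector, take $W=0$ and $k=0$. Otherwise choose one that does, form its family $\Pi_\lambda$, and put $\Pi=\Pi_{\lambda_0}$. From now on $\lambda\ne\lambda_0$ is real and close to $\lambda_0$, hence regular and non-zero.

\emph{Step 1. Choice of $W$ and $k$.}
The operator $L(\lambda)$ is surjective, and $\gamma$ maps its kernel isomorphically onto $\rg\Pi_\lambda$. Since $\Pi_\lambda$ is close to $\Pi$, the map $\Pi:\rg\Pi_\lambda\to\rg\Pi$ is an isomorphism. So $\cT(\lambda)=(L(\lambda),\Pi\gamma)$ is invertible. But $\cT(\lambda_0)$ is not: a shadow solution of $L(\lambda_0)$ lies in its kernel, and one of $L(\lambda_0)^\star$ is orthogonal to the range of $L(\lambda_0)$.

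Take $W_0$ and $k$ from Proposition \ref{prop:pole}, and choose $W$ supported near $F$ with $W^\star|_F=W_0$. Smooth elements are dense in $\rg\Pi$. So there is a smooth $g\in\rg\Pi$ with
\begin{equation}\label{eq:blow}
\|\gamma(G(\lambda)W_0)^kK(\lambda)g\|_\cH\to\infty\qquad(\lambda\to\lambda_0).
\end{equation}

We also need that $G(\lambda)$ and $K(\lambda)$ preserve smoothness. Let $v\in H^m$ with $L(\lambda)v$ and $\Pi\gamma v$ smooth. Subtracting a smooth section, we may assume $L(\lambda)v=0$. Then $\gamma v=\Pi\gamma v+(\Pi_\lambda-\Pi)\gamma v$. So $\gamma v$ is smooth by iteration, and $v$ is smooth by Lemma \ref{lem:A}(a).

\emph{Step 2. A polynomial in $\bar s$.}
Put $P_s=P+sx^\ell W$. Suppose that $P_s$ has a $\phi$-Calder\'on projector $C_s$ for $k+1$ distinct values of $s$. Fix $\beta>2n+\ell k$, where $n$ works in Lemma \ref{lem:formal} for all of them. On formal series,
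\[
(P_s^\star)^\lambda=L(\lambda)+R+\bar s\,x^\ell W^\star ,
\]
where $R$ does not depend on $s$ and raises the weight by at least one. Let $G=G(\lambda)$ and $\Pi$ act on coefficients. Then
\[
v_s=\sum_{j\ge0}\big(-G(R+\bar s\,x^\ell W^\star)\big)^jK(\lambda)g
\]
is a well-defined formal solution of $(P_s^\star)^\lambda v_s=0$, and $\Pi\gamma v_s=g$.

Each factor $x^\ell W^\star$ raises the weight by at least $2\ell$. So the coefficient $p_\lambda(\bar s)$ of $x^{\ell k}$ in $\gamma v_s$ is a polynomial in $\bar s$ of degree at most $k$. A term of degree $k$ in it contains no factor $R$, and only the constant term $W_0$ of $W^\star$. Thus
\begin{equation}\label{eq:poly}
p_\lambda(\bar s)=(-\bar s)^k\,\gamma(G(\lambda)W_0)^kK(\lambda)g+\text{lower powers of }\bar s .
\end{equation}

\emph{Step 3. Boundedness.}
Fix one of the $k+1$ values of $s$, and put $h=\gamma v_s$ and $A(\lambda)=N(C_s^\sharp)(\mu_\lambda)$. By Proposition \ref{prop:normal}, the projections $A(\lambda)$ and $I-\Pi_\lambda$ both have kernel $\cB(L(\lambda))$. So $(I-\Pi_\lambda)A(\lambda)=I-\Pi_\lambda$, and by continuity $(I-\Pi)A(\lambda_0)=I-\Pi$. Each coefficient of $h$ therefore satisfies
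\begin{equation}\label{eq:coef}
h_\omega=\Pi h_\omega+(I-\Pi)A(\lambda)h_\omega-(I-\Pi)\big(A(\lambda)-A(\lambda_0)\big)h_\omega .
\end{equation}

We claim that for $|\omega|\le2\ell k$, every Sobolev norm of $h_\omega$ stays bounded as $\lambda\to\lambda_0$. We use induction on $|\omega|$. The first term on the right of \eqref{eq:coef} is $g$ or $0$. By Lemmas \ref{lem:formal} and \ref{lem:taylor},
\[
A(\lambda)h_\omega=-\sum_{|\omega'|<|\omega|}(C_s^\sharp)_{\omega\omega'}(\lambda)\,h_{\omega'} ,
\]
so the second term is bounded by induction. In each Sobolev norm the third term is $o(1)\|h_\omega\|$ and can be absorbed. This proves the claim.

So $p_\lambda(\bar s)$ stays bounded at $k+1$ distinct points. By Lagrange interpolation its coefficients stay bounded. This contradicts \eqref{eq:blow} and \eqref{eq:poly}. \qed

\section{Interior Singularities}\label{sec:int}

\subsection{Gluing}
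We cut off the interior singularities and match boundary data along the cut, as in the theory of partitioned manifolds \cite{BW}. The notation $\equiv$ is defined in Appendix \ref{app:B}.

\begin{proposition}\label{prop:glue}
If \textup{(UC)} holds at the boundary singularities and $P$ is $\cF$-tame at the interior ones, then there is $C\in\bPsi^0$ with \textup{(i)--(iii)}.
\end{proposition}

\begin{proof}
Let $X_1$ be a union of collars of the interior singularities, as in the definition of tameness. Let $Y$ be their inner boundary and $C_1$ the projection on $Y$. Theorem A applies to $X_0=\overline{X\setminus X_1}$ and gives a projector $C_0$ on $\Gamma\sqcup Y$. Its off-diagonal blocks are residual, so $C_0\equiv C_\Gamma\oplus C_Y$ with the diagonal blocks $C_\Gamma$, $C_Y$.

At $Y$ we express all boundary data using the same vector field. The principal symbol of $C_Y$ has kernel $\cB^-_\sigma$, and this is the range of the symbol of $C_1$. Hence
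\begin{equation}\label{eq:symb}
C_YC_1\equiv0,\qquad (I-C_1)C_Y\equiv I-C_1 .
\end{equation}
Solutions on $X_0$ and $X_1$ with equal data at $Y$ join to a smooth solution, by \eqref{eq:jump} and elliptic regularity. With $e=0\oplus(I-C_1)$ and $\pi=I\oplus0$ we get
\[
\cB_{P,\cF}=\pi\mathcal N,\qquad \mathcal N=\rg C_0\cap\ker e\subset\cF(\Gamma\sqcup Y)^m .
\]

The operator $A_1=eC_0$ satisfies $A_1=eA_1\equiv e$ by \eqref{eq:symb}. Take $A_1^+$ from Lemma \ref{lem:B}(b) and put $C_2=C_0(I-A_1^+A_1)$. Then $eC_2=A_1-A_1A_1^+A_1=0$, so $C_2$ maps into $\mathcal N$. It is the identity on $\mathcal N$, so it is a projection onto $\mathcal N$. Moreover
\[
C_2\equiv C_0(I-e)\equiv C_\Gamma\oplus0 .
\]

Next, $A_2=\pi C_2$ satisfies $A_2=A_2C_2\equiv C_2$. By Lemma \ref{lem:B}(b), $A_2A_2^+$ is a projection onto $\rg A_2=\pi\mathcal N$. Its $\Gamma$-block $C$ satisfies (i). Since $C\equiv C_\Gamma$, it inherits (ii) and (iii) from $C_0$.
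\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Adding $V\in\mathcal V_\ell$ changes neither the normal family nor tameness. So Proposition \ref{prop:glue} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) follows from Theorem \ref{thm:nec} with $V=x^\ell W$.
\end{proof}

\subsection{Conic ends}
We call $P$ \textbf{conic} at an interior singularity if the fibre is a point and $P=x^mP_b$ nearby, where $P_b$ is a polynomial of degree $m$ in $xD_x$, $D_y$ with smooth coefficients. Laplace and Dirac operators on asymptotically conic ends are examples. Such operators are never fully elliptic, since $N(P)(0;y,0)=0$.

\begin{proposition}\label{prop:conic}
Let $P$ be conic at $H$. Assume that $\cF\subset\cA^{a_1}$, and that all solutions of class $\cA^{a_2}$ near $H$ are of class $\cF$, for some $a_1,a_2\in\R$. Then $P$ is $\cF$-tame at $H$.
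\end{proposition}

\begin{proof}
Let $I_b$ be $P_b$ with its coefficients frozen at $x=0$, on $(0,\infty)\times B$. Let $H_b^j$ be the Sobolev spaces defined by $xD_x$, $D_y$ and $\frac{dx}x\,dy$. For $a$ outside a discrete set, $I_b:x^aH^m_b\to x^aH^0_b$ is invertible \cite{LM,Mel}. Choose two such weights $a<a_1$ and $a'>\max(a,a_2)$. Put
\[
\tilde P=I_b+\chi(x/\varepsilon)(P_b-I_b),
\]
where $\chi$ has compact support and equals $1$ on $[0,2]$. For small $\varepsilon$ this is a small perturbation of $I_b$. So it is elliptic and has inverses $G_a$, $G_{a'}$ for the two weights. Locally both differ from a parametrix by smoothing operators.

By \eqref{eq:jump}, Seeley's operator $C_a=\gamma G_a\gamma^\star J$ on $\{x=\varepsilon\}$, with $J$ formed for $P_b$, projects onto the data of the solutions in $x^aH_b^\infty(\{x\le\varepsilon\})$. It is pseudodifferential with property (ii), see \cite[Sec.~20.1]{Hor}. The same holds for $a'$, and $C_a-C_{a'}$ is smoothing.

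By the hypotheses, the space $\mathcal L$ of data of the solutions of class $\cF$ satisfies
\[
\rg C_{a'}\subset\mathcal L\subset\rg C_a .
\]
The operator $(I-C_{a'})C_a$ is a smoothing projection, so it has finite rank. Thus $\mathcal L=\rg C_{a'}\oplus\mathcal E$ with a finite-dimensional space $\mathcal E\subset\ker C_{a'}$ of smooth sections. If $\pi_{\mathcal E}$ is the orthogonal projection onto $\mathcal E$, then $C_{a'}+\pi_{\mathcal E}(I-C_{a'})$ is the required projection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:touch}]
Near the point of contact, $x^2$ times the coordinate vector fields of $\R^n$ form a basis of the $\phi$-vector fields. So $x^{2m}P$ is $\phi$-elliptic there. The fibre is an interval, so (UC) holds by uniqueness for ordinary differential equations. At infinity $P=p(D)$ is conic. For $\cF=\cA^a$ the claim now follows from Propositions \ref{prop:conic} and \ref{prop:glue}.

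For $\cF=x^kC^\infty$ take $a_2>\max(k,n)$. A solution of class $\cA^{a_2}$ near infinity becomes, after a cutoff, an integrable function $u$ with $p(D)u=\varphi\in C_c^\infty$. So $\hat u=p^{-1}\hat\varphi$ is bounded, and Taylor's formula expands it at $0$ in homogeneous terms of degrees $0,1,2,\dots$. Hence $u\in x^nC^\infty\cap\cA^{a_2}\subset x^kC^\infty$, and the same propositions apply.

Finally, a rapidly decreasing harmonic function vanishes near infinity, by expansion in spherical harmonics. So it vanishes on the unbounded component of the exterior. All elements of $\cB_{\Delta,\Cd}$ thus vanish on a fixed open subset of $\Gamma$, which is incompatible with (i) and (ii).
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A mode which decouples from the boundary}
Pli\'s \cite{Pli} constructed a fourth order elliptic operator $M$ on $\R^3$ with smooth coefficients, and $0\ne w\in C_c^\infty(\R^3)$ with $Mw=0$. Let $F$ be a closed ball with $\supp w$ in its interior, regarded as a subset of a large flat torus $\mathbb T^3$. Take $\chi\in C_c^\infty(F^\circ)$ with $0\le\chi\le1$ and $\chi=1$ near $\supp w$. Take a smooth $q\ge0$ on $\mathbb T^3$ whose zero set is $F$. With $\Delta_z=\sum D_{z_j}^2$ put
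\[
A=M^\star\chi M+\Delta_z^2(1-\chi)\Delta_z^2+q .
\]
This is a non-negative elliptic operator of order $8$ on $\mathbb T^3$, and $Aw=0$. Any $u\in Z=\ker A$ satisfies $qu=0$ and $(1-\chi)\Delta_z^2u=0$. By analyticity near $\partial F$ it follows that $Z\subset C_c^\infty(F^\circ)$. Let $\Pi_Z$ be the orthogonal projection onto $Z$. Fix $0<\kappa<1$ with $\kappa^8$ below the first positive eigenvalue of $A$.

Let $X=\overline{\R^n_t}\times F\subset\hat X=\overline{\R^n_t}\times\mathbb T^3$, with the radial compactification and $x=(1+|t|^2)^{-1/2}$. We consider
\begin{equation}\label{eq:ex}
\hat P=\Delta_t^4+A-\kappa^8\quad(n=2),\qquad\qquad \hat P=D_t^8+A+x^2\quad(n=1),
\end{equation}
and their restrictions $P$ to $X$. Both violate (UC), since $w$ is a shadow solution of the normal family at $|\xi|=\kappa$, respectively $\xi=0$. Here $\xi$ is dual to $t$.

Choose $0\le\psi\in C_c^\infty(\R^n)$ with $\psi=1$ on the unit ball, and put $S=\psi(D_t)\Pi_Z\in\Psi_\phi^{-\infty}(\hat X)$. In both cases $\hat P+S$ is bounded below by a positive constant, as one sees on $\rg\Pi_Z$ and $\ker\Pi_Z$ separately. So $Q=(\hat P+S)^{-1}\in\Psi_\phi^{-8}(\hat X)$.

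\begin{lemma}\label{lem:ex}
In both cases, $C_Q$ satisfies \textup{(i)--(iii)} for $P$ and all admissible $\cF$.
\end{lemma}

\begin{proof}
The kernel of $S$ is supported in $X\times X$, away from $\Gamma$ in both variables. So the claim holds for $P+S$, by the results quoted after \eqref{eq:CQ}.

The projection $\Pi_Z$ preserves $\cF$, because $S$ does and $1-\psi(D_t)$ maps $\cA$ into $\Cd$. The operators $P$ and $P+S$ commute with $\Pi_Z$ and agree on its kernel, and $\gamma\Pi_Z=0$. So $u\mapsto(I-\Pi_Z)u$ turns a solution for either operator into a solution for the other with the same boundary data. The same applies to the normal families.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}(a)}
Let $P$ be the first operator in \eqref{eq:ex} and $P'=(1+\Delta_t+\Delta_z)^4$. By Holmgren's theorem, $P'$ satisfies (UC) and its solutions are determined by their boundary data. With $0\ne\vartheta\in C_c^\infty(\R^2)$ put
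\[
P_j=\begin{pmatrix}P&j\,\vartheta(t)w(z)\\0&P'\end{pmatrix},\qquad j=0,1 .
\]
Lemma \ref{lem:ex} and Theorem A give a block diagonal $C^0$ satisfying (i)--(iii) for $P_0$ and all $\cF$. Let $\pi$ select the data of the second component, so that $\pi\cB_{P_1,\cF}\subset\cB_{P',\cF}$.

\emph{This inclusion has infinite codimension.}
On $\cB_{P',\cF}$ define the functionals
\[
\Phi_\xi(\gamma u')=\int e^{-it\xi}\vartheta(t)\,b(t)\,dt,\qquad b(t)=\int_F|w|^2u'\,dz,\qquad|\xi|=\kappa .
\]
If $P_1(u,u')=0$, then $a(t)=\int_Fu\bar w\,dz$ satisfies $(\Delta_t^4-\kappa^8)a=-\vartheta b$. As $a$ is conormal at infinity, $\hat a$ is smooth away from $0$. So every $\Phi_\xi$ vanishes on $\pi\cB_{P_1,\cF}$.

On the other hand, for $\varphi\in C_c^\infty(\R^2)$ the function $\varphi(\zeta)\exp(z_1\sqrt{1+|\zeta|^2})$ is the Fourier transform in $t$ of a solution $u'\in\Cd$ of $P'u'=0$. These solutions produce every $b$ with $\hat b\in C_c^\infty$, and such $b$ are dense in the Schwartz space. The functions $e^{-it\xi}\vartheta$ are linearly independent, hence so are the $\Phi_\xi$.

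\emph{A projector would force finite codimension.}
Suppose $C$ is a $\phi$-Calder\'on projector for $(P_1,\cF)$. The symbols of $C$ and $C^0$ have the same range. By Proposition \ref{prop:normal}, so do their normal families on a dense set of $\mu$. By continuity $CC^0\equiv C^0$, so $T=I-C^0+CC^0\equiv I$. By Lemma \ref{lem:B}(a), the range of $T$ on $\cF$ has finite codimension. Now $\pi C^0$ maps onto $\cB_{P',\cF}$, and
\[
\pi C^0T=\pi C^0CC^0=\pi CC^0
\]
maps into $\pi\cB_{P_1,\cF}$. So the latter space has finite codimension in $\cB_{P',\cF}$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:ex}(b)}
Let $P$ be the second operator in \eqref{eq:ex}. We write $\cS$ for Schwartz spaces, so that $\cS=\Cd$ on $\hat X$.

\emph{Step 1. $T=D_t^8+x^2$ is bijective on $\cS(\R)$.}
Let $\mathcal D$ be the Hilbert space with norm $\|a\|^2_{\mathcal D}=\|D^4a\|^2+\|xa\|^2$, so that $T:\mathcal D\to\mathcal D'$ is an isomorphism. Interpolation on intervals of length comparable to $x^{-1/4}$ gives
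\[
\|x^{j/4}D^{4-j}a\|\le c\|a\|_{\mathcal D},\qquad 0\le j\le4 .
\]
For $\rho=(r^2+t^2)^{q}$ with $r\ge1$ and $q\ge0$ we have $|\rho^{\mp1}D^j\rho^{\pm1}|\le c_q\,r^{-3j/4}x^{j/4}$. By Leibniz' rule $\rho T\rho^{-1}-T:\mathcal D\to\mathcal D'$ has norm $O(r^{-3/4})$, so $\rho T\rho^{-1}$ is invertible for large $r$. Hence $T^{-1}\cS\subset\rho^{-1}\mathcal D$ for every $q$, and the differential equation then gives $T^{-1}\cS\subset\cS$.

\emph{Step 2. The inverse of $\hat P$.}
The operator $\hat P$ acts as $T$ on $\rg\Pi_Z$ and as $\hat P+S$ on $\ker\Pi_Z$. So it has a continuous inverse $G$ on $\cS$, and by duality on $\cS'$. Since $\Pi_Z\gamma^\star=0$, we have
\[
G\gamma^\star=Q\gamma^\star,\qquad G-Q=GSQ=QSG .
\]
Residual operators are exactly the continuous maps $\cS'\to\cS$, so they stay residual after composition with $G$. If $R\in x^\infty\Psi_\phi^r$, then $SQR$ and $RQS$ are residual. Therefore $GR$ and $RG$ lie in $x^\infty\Psi_\phi^{r-8}$.

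\emph{Step 3. Perturbation.}
Extend $V$ to $\Cd(\hat X)$. For small $|s|$, the operator $I+sGV$ is invertible on $L^2$, with inverse $I+R_s$ and $R_s\in x^\infty\Psi_\phi^{-8}$. Then $G_s=(I+R_s)G$ inverts $\hat P+sV$ on $\cS'$. Put $Q_s=Q+R_sG\in\Psi_\phi^{-8}$. We have $G_s\gamma^\star=Q_s\gamma^\star$ and
\[
I-Q_s(\hat P+sV)=QS(I+sGV)\in\Psi^{-\infty}_\phi .
\]
So $C_s=\gamma Q_s\gamma^\star J\in\bPsi^0$ by \eqref{eq:CQ}, and $C_s-C_Q\in x^\infty\bPsi^0$. This gives (ii) and (iii).

If $u\in\cF$ and $(P+sV)u=0$, then $u^0=G_s\gamma^\star J\gamma u$ by \eqref{eq:jump}, so $C_s\gamma u=\gamma u$. Conversely, let $g\in\cF(\Gamma)^8$. On $X$ write $G_s\gamma^\star Jg=u_0+u_1$, where $u_0=Q\gamma^\star Jg\in\cF(X)$ and $u_1=R_sG\gamma^\star Jg\in x^\infty H^8_\phi$. The sum solves the equation and has data $C_sg$. Both $(P+sV)u_1=-sVu_0$ and $\gamma u_1=(C_s-C_Q)g$ are in $\Cd$. Local elliptic estimates, which are uniform in $t$, give $u_1\in\Cd(X)$. This proves (i). \qed

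\appendix

\section{Elliptic Operators on a Compact Manifold with Boundary}\label{app:A}

Let $T$ be elliptic of order $m$ on a compact manifold $F$ with boundary. The map
\[
\gamma:H^m(F)\to\cH=\bigoplus_{j=0}^{m-1}H^{m-j-1/2}(\partial F)
\]
is surjective with kernel $H^m_0$. Put $Z(T)=\ker T\cap H_0^m$ and $\cB(T)=\gamma(\ker T\cap H^m)$. Green's formula defines a continuous non-degenerate pairing $\ip{Jg,h}$ on $\cH\times\cH$. The following facts are classical, compare \cite{See}.

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item[(a)] On $H_0^m$, the operator $T$ has closed range and finite-dimensional kernel. If $u\in H^m$ and $Tu$, $\gamma u$ are smooth, then $u$ is smooth. Elements of $Z(T)$ vanish to infinite order at $\partial F$.
\item[(b)] If $Z(T^\star)=0$, then $T$ has a right inverse $R:L^2\to H^m$ which preserves smoothness. It exists for nearby operators and depends smoothly on parameters. Smooth solutions are dense in $\ker T\cap H^m$.
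\item[(c)] If $Z(T)=Z(T^\star)=0$, each of $\cB(T)$ and $\cB(T^\star)$ is the annihilator of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use G\aa rding's inequality and regularity for the Dirichlet problem of $T^\star T$. The equation determines all normal derivatives of a solution from $\gamma u$.

(b) The Dirichlet problem $TT^\star:H_0^m\to H^{-m}$ is invertible. Put $R=T^\star(TT^\star)^{-1}$. The projection $I-RT$ onto the kernel preserves smoothness, which gives the density.

(c) The two spaces annihilate each other by Green's formula. Let $v\in H^m$ be such that $\gamma v$ annihilates $\cB(T)$. Then $\varphi=T^\star v$ is orthogonal to $\ker T\cap H^m$. With $w=(TT^\star)^{-1}T\varphi\in H_0^m$ we get, for smooth $u$,
\[
\ip{u,\varphi}=\ip{RTu,\varphi}=\ip{Tu,w}=\ip{u,T^\star w}.
\]
So $T^\star(v-w)=0$ and $\gamma v\in\cB(T^\star)$. The other statement is symmetric.
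\end{proof}

\section{Generalized Inverses in the $\phi$-Calculus}\label{app:B}

For $A,A'\in\bPsi^0$ we write $A\equiv A'$ if they have the same principal symbol and the same normal family. Equivalently, $A-A'$ lies in the ideal $x\bPsi^{-1}$.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item[(a)] If $T\equiv I$, there is $T'\equiv I$ such that $TT'-I$ is residual of finite rank. The same holds with the factors reversed.
\item[(b)] Let $e\in\bPsi^0$ be a projection and $A\equiv e$, with $A=eA$ or $A=Ae$. Then there is $A^+\equiv I$ with $AA^+A=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Asymptotic summation of the Neumann series gives $T''\equiv I$ with $TT''=I-R$ and $R$ residual. Write $R=R_1+R_2$ with both terms residual, $R_1$ of finite rank, and $R_2$ of norm less than one on $L^2_\phi$. Then $(I-R_2)^{-1}-I$ is residual, and $T'=T''(I-R_2)^{-1}$ works.

(b) Apply (a) to $T=A+I-e$. We have $eT=A$ in the first case and $Te=A$ in the second. Using a right or a left parametrix $T'$ accordingly, we find that $R=A-AT'A$ is residual of finite rank. So is its Moore--Penrose inverse $R^+$. Put
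\[
A^+=T'+(I-T'A)R^+(I-AT').
\]
Then $AA^+A=AT'A+RR^+R=A$.
\end{proof}

\end{document}
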